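\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ri}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Boundary of the range of a recurrent walk]{The boundary of the range of a recurrent random walk: F{\o}lner property, strong law and fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_n$ be the set of sites visited by a random walk in $n$ steps, $\partial R_n$ its inner boundary, and $G_n$ the Green function at the identity truncated at time $n$. We prove the following.
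(a) On any countable group, the range of every admissible recurrent walk is almost surely a F{\o}lner sequence.
(b) For every admissible walk on a finitely generated group that is not virtually cyclic, $G_n^2|\partial R_n|/n$ converges almost surely to a positive constant. This removes all moment assumptions from the planar strong law of Deligiannidis, Gou\"ezel and Kosloff.
(c) For centred planar walks with finite variance and for Cauchy walks on $\Z$, the relative fluctuation of $|\partial R_n|$ is twice that of $|R_n|$, up to an almost sure error $o((\log n)^{-3/2+\epsilon})$. In the plane this gives a non-Gaussian limit theorem on the scale $n/\log^3n$ and, for symmetric walks, laws of the iterated logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Consider a countably infinite group $\sG$ with identity $e$, and the walk $S_0=e$, $S_n=\xi_1\cdots\xi_n$, whose steps are independent with law $\mu$. It is \emph{admissible} if the support of $\mu$ generates $\sG$ as a semigroup. Put
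\[
R_n=\{S_1,\dots,S_n\},\qquad G_n=\sum_{k=0}^n\PP(S_k=e).
\]
Given a finite nonempty set $V\subset\sG\setminus\{e\}$, the \emph{inner boundary} of $A\subset\sG$ is
\[
\partial A=\partial_VA=\{x\in A:\ xV\not\subset A\}.
\]
We write $\partial_g$ when $V=\{g\}$. On $\Z^d$ the usual choice of $V$ is the set of neighbours of the origin. The range is a \emph{F{\o}lner sequence} if $|R_n\triangle R_ng|/|R_n|\to0$ for every $g\in\sG$.

The volume of the planar range is well understood. Following Dvoretzky and Erd\H{o}s \cite{DE}, Jain and Pruitt \cite{JP70} proved a strong law for all recurrent planar walks. For finite variance, Le Gall \cite{LG} identified the fluctuations. Le Gall and Rosen \cite{LR} treated stable walks, and Bass, Chen and Rosen \cite{BCR} obtained laws of the iterated logarithm.

Less is known about the boundary, which governs the entropy of the range \cite{BKYY}. For the planar simple walk, Okada \cite{Ok} showed that $\E|\partial R_n|\sim Cn/\log^2n$ with $\pi^2/2\le C\le2\pi^2$. Fluctuations in the transient case were studied in \cite{AS}. The F{\o}lner property was introduced in \cite{DK} for random walks in random scenery, and was later used for wreath products in \cite{EZ}.

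The closest earlier work is that of Deligiannidis, Gou\"ezel and Kosloff \cite{DGK}. They proved that $|\partial R_n|\log^2n/n$ converges almost surely for centred planar walks with finite variance and for walks on $\Z$ in the normal domain of attraction of the symmetric Cauchy law. They obtained the F{\o}lner property in the domain of attraction of symmetric $\alpha$-stable laws, $1<\alpha\le2$. They also showed, in the published version, that it fails for transient admissible walks on finitely generated groups, skip-free walks on $\Z$ excepted. We go beyond these results in three ways.

In Section~\ref{sec:folner} we show that recurrence alone implies the F{\o}lner property (Theorem~\ref{thm:folner}). Together with \cite{DGK}, this decides the question for all admissible walks on finitely generated groups.

In Section~\ref{sec:slln} we prove that, almost surely,
\[
|\partial R_n|\sim c_V\,\frac{n}{G_n^2},\qquad \frac{|\partial R_n|}{|R_n|}\sim\frac{c_V}{G_n},
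\]
with an explicit $c_V>0$, for a class of recurrent walks that includes all those on virtually $\Z^2$ groups (Theorem~\ref{thm:slln}). No moments, symmetry or domain of attraction are assumed. The argument of \cite{DGK} uses local estimates for first return times and an amplification scheme of Flatto \cite{Fl}. Ours uses neither. The overlap of two halves of the path has a mean that telescopes over dyadic scales, and we bound its second moment in terms of that mean. The dyadic decomposition is Le Gall's \cite{LG}. The plan of summing variances along a geometric sequence goes back to the work of Jain and Pruitt on the volume.

In Section~\ref{sec:fluct} we return to the walks in the strong law of \cite{DGK} and find the next term (Theorem~\ref{thm:fluct}):
\[
\frac{|\partial R_n|}{\E|\partial R_n|}-1=2\Big(\frac{|R_n|}{\E|R_n|}-1\Big)+o\big((\log n)^{-3/2+\epsilon}\big)\qquad\text{almost surely.}
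\]
For the simple walk, the proportionality of boundary and volume fluctuations at leading order was derived in the physics literature by van Wijland, Caser and Hilhorst \cite{WCH}, by generating function calculations. See also \cite{Ma} for long-range walks on $\Z$. Hamana \cite{Ha} proved a limit theorem on the scale $n/\log^3n$ for the number of sites of a given multiplicity. Expansions of the volume in intersection local times appear in \cite{BR}. Baccara and Ishak \cite{BI} recently studied the mean and the fluctuations of the planar sausages $R_n+A$. The boundary is a signed combination of sausage volumes in which fluctuations of order $n/\log^2n$ cancel. To our knowledge, Corollary~\ref{cor:clt} is the first rigorous fluctuation theorem for the boundary of a recurrent planar walk.

We do not treat general cocycles, and we do not improve the polynomial rate of \cite{DGK} for $1<\alpha\le2$.

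\section{The range of a recurrent walk is a F{\o}lner sequence}\label{sec:folner}

Throughout, $\cF_n=\sigma(\xi_1,\dots,\xi_n)$, and $\PP^x$ is the law of the walk started at $x$.

\begin{theorem}\label{thm:folner}
The range of an admissible recurrent random walk on a countably infinite group is almost surely a F{\o}lner sequence.
\end{theorem}

\begin{proof}
The idea is to index sites by their order of discovery instead of by time. Let $x_1,x_2,\dots$ be the distinct values of $S_1,S_2,\dots$, first seen at times $\tau_1<\tau_2<\cdots$. Fix $g\ne e$ and $L\ge1$, and put
\[
Y_j=\one\{S_k\ne x_jg\text{ for all }\tau_j<k\le\tau_j+L\}.
\]
By the strong Markov property, $Y_j$ is independent of $\cF_{\tau_j}$ and has mean $q_L=\PP(g\notin R_L)$. Since $\tau_j+L\le\tau_{j+L}$, it is $\cF_{\tau_{j+L}}$-measurable. The $Y_j$ are therefore i.i.d.\ along each residue class modulo $L$, and $s^{-1}\sum_{j\le s}Y_j\to q_L$ almost surely.

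If $j\le|R_n|-L$, then $\tau_j+L\le n$, so $x_j\in\partial_gR_n$ forces $Y_j=1$. Hence
\[
|\partial_gR_n|\le L+\sum_{j\le|R_n|}Y_j .
\]
As $|R_n|\to\infty$, we get $\limsup|\partial_gR_n|/|R_n|\le q_L$ almost surely. By recurrence and admissibility, $q_L\to0$ as $L\to\infty$. Finally $|R_n\triangle R_ng|=2|\partial_{g^{-1}}R_n|$, and $\sG$ is countable.
\end{proof}

\section{Precise F{\o}lner asymptotics without moment assumptions}\label{sec:slln}

Write $p_n(x)=\PP(S_n=x)$ and $p_n^*=\sup_xp_n(x)$. Our hypothesis is the following.
\begin{itemize}
\item[(H)] The walk is admissible and recurrent, and there are $C>0$ and $\theta\in[0,1)$ such that $p_n^*\le CG_n^\theta/n$ for all $n\ge1$.
\end{itemize}
It holds with $\theta=0$ for every admissible recurrent walk on a group containing $\Z^2$ (Lemma~\ref{lem:nash}). It also holds for the Cauchy walks of \cite{DGK}, as recalled in Section~\ref{sec:fluct}.

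\begin{theorem}\label{thm:slln}
Assume \textup{(H)}. For every finite nonempty $V\subset\sG\setminus\{e\}$ there is a constant $c_V>0$, given by \eqref{eq:cV}, such that almost surely
\[
\lim_{n\to\infty}\frac{G_n^2}{n}|\partial R_n|=\lim_{n\to\infty}G_n\frac{|\partial R_n|}{|R_n|}=c_V .
\]
Moreover $\E|\partial R_n|\sim c_Vn/G_n^2$. If $a$ denotes the potential kernel of the walk, then
\[
c_{\{g\}}=\frac{a(g)\,a(g^{-1})}{a(g)+a(g^{-1})}.
\]
\end{theorem}

\begin{corollary}\label{cor:groups}
Let $\sG$ be finitely generated and not virtually cyclic, and let $V$ be a finite symmetric generating set. For every admissible walk on $\sG$, the sequence $G_n^2|\partial R_n|/n$ converges almost surely to a constant in $(0,\infty)$.
\end{corollary}

\begin{proof}
If the walk is recurrent, then $\sG$ is virtually $\Z^2$ by Varopoulos' theorem \cite[Theorem~3.24]{Wo}. Lemma~\ref{lem:nash} and Theorem~\ref{thm:slln} then apply.

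If it is transient, $G_n$ has a finite limit, and $|\partial R_n|/n$ converges to a constant by the subadditive ergodic theorem. By \cite[Section~2]{DGK}, some $g$ satisfies $\lim|R_n\triangle R_ng|/n>0$. Since $|R_n\triangle R_ng|\le2|g|\,|\partial R_n|$, where $|g|$ is the word length, the constant is positive.
\end{proof}

For example, a symmetric walk on $\Z^2$ with $\mu(x)\asymp|x|^{-4}$ has $G_n\asymp\log\log n$, so its boundary has order $n/(\log\log n)^2$.

The value $\theta=1$ cannot be allowed in Theorem~\ref{thm:slln}. The simple walk on $\Z$ has $p_n^*\asymp G_n/n$ and $|\partial R_n|=2$, so $G_n|\partial R_n|/|R_n|$ has a nondegenerate limit law.

\subsection{Auxiliary results}

We assume (H) for the rest of this section. Constants $c,C$ may depend on $\mu$ and $V$, and may change from line to line. Put
\begin{gather*}
W=V\cup\{e\},\qquad R(i,j]=\{S_{i+1},\dots,S_j\},\qquad X(i,j]=|\partial R(i,j]|,\\
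X_n=X(0,n],\qquad b_n=\E X_n,\qquad r_n=\E|R_n|.
\end{gather*}
The variable $X(i,j]$ is a function of $\xi_{i+1},\dots,\xi_j$ and has the law of $X_{j-i}$. Since $\partial(A\cup B)\subset\partial A\cup\partial B$,
\begin{equation}\label{eq:sub}
X(i,k]\le X(i,j]+X(j,k].
\end{equation}
Also $X_n\le n$ and $|X_{n+1}-X_n|\le|W|$.

A hat refers to the reversed walk, whose steps have the law of $\xi_1^{-1}$. For fixed $N$, the sets $S_{N+1}^{-1}R(i,j]$, $0\le i<j\le N$, have the joint law of the sets $\hat R(N-j,N-i]$. The reversed walk satisfies (H) and has the same $G_n$, $b_n$ and $r_n$.

Let $\Gamma_k=G_{2^k}$. By (H),
\begin{equation}\label{eq:incr}
\Gamma_k-\Gamma_j\le C(k-j)\Gamma_k^\theta\qquad(j\le k).
\end{equation}
As $\Gamma_k\to\infty$, it follows that $\Gamma_{k+1}/\Gamma_k\to1$. Thus $G_n$ is slowly varying, and
\begin{equation}\label{eq:potter}
(\Gamma_k/\Gamma_j)^2\le C2^{(k-j)/4}\qquad(j\le k).
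\end{equation}

Let $T_B^+=\inf\{k\ge1:S_k\in B\}$. The next lemma is proved in Appendix~\ref{app:kernel}.

\begin{lemma}\label{lem:avoid}
For every finite nonempty $B\subset\sG$, the limit $q(B)=\lim_nG_n\PP(T_B^+>n)$ exists and is finite, and $q(\{e\})=1$. The potential kernel satisfies $a(g)>0$ for $g\ne e$, and
\[
q(\{g\})=a(g^{-1}),\qquad \hat q(\{e,g\})=\frac{a(g)}{a(g)+a(g^{-1})}.
\]
\end{lemma}

\begin{proposition}\label{prop:mean}
We have $r_n\sim n/G_n$ and $b_n\sim c_Vn/G_n^2$, where
\begin{equation}\label{eq:cV}
c_V=\sum_{\emptyset\ne B\subset V}(-1)^{|B|+1}\,\hat q(B\cup\{e\})\,q(B)>0 .
\end{equation}
\end{proposition}

\begin{proof}
Count each site at its first visit. The steps before and after time $k$ are independent, so inclusion--exclusion gives
\begin{equation}\label{eq:first}
\begin{split}
\PP(S_k\notin R_{k-1})&=\PP(\hat T_e^+\ge k),\\
\PP(S_k\notin R_{k-1},\ S_k\in\partial R_n)&=\sum_{\emptyset\ne B\subset V}(-1)^{|B|+1}\,\PP(\hat T^+_{B\cup\{e\}}\ge k)\,\PP(T_B^+>n-k).
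\end{split}
\end{equation}
Sum over $1\le k\le n$, and use Lemma~\ref{lem:avoid} and the slow variation of $G_n$. For $V=\{g\}$ this gives the positive constant stated in Theorem~\ref{thm:slln}. In general $c_V\ge c_{\{g\}}$ for $g\in V$.
\end{proof}

\begin{remark}
For the planar simple walk, \eqref{eq:cV} can be evaluated. Let $(h_B,\kappa_B)$ solve $\sum_{b\in B}h_B(b)=1$ and $\sum_{b\in B}h_B(b)a(x-b)=\kappa_B$ for $x\in B$. Classical potential theory \cite[\S14]{Sp} gives $q(B)=h_B(0)$ if $0\in B$, and $q(B)=\sum_bh_B(b)a(b)-\kappa_B$ otherwise. Inserting $a(1,0)=1$, $a(1,1)=4/\pi$ and $a(2,0)=4-8/\pi$ yields, with $f(t)=t^2/(1+t)$,
\[
c_V=4f(1)-4f\Big(1-\frac2\pi\Big)-2f\Big(\frac4\pi-1\Big)+4f\Big(1-\frac{8}{\pi(6-\pi)}\Big)\approx1.538 .
\]
Okada's constant is therefore $\pi^2c_V\approx15.18$.
\end{remark}

In the next two lemmas, the exponent $s=2$ serves for the boundary and $s=1$ for the volume.

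\begin{lemma}\label{lem:tail}
Let $Y_n=X_n$ and $s=2$, or $Y_n=|R_n|$ and $s=1$. There is $M>0$ such that
\[
\sum_k\Gamma_k^4\,\PP\big(Y_{2^k}>M2^k\Gamma_k^{-s}\big)<\infty .
\]
\end{lemma}

\begin{proof}
Let $j=j(k)$ be the least index with $\Gamma_j\ge\Gamma_k/2$, and put $d_k=k-j$. By subadditivity, $Y_{2^k}$ is at most a sum of $2^{d_k}$ independent copies of $Y_{2^j}\in[0,2^j]$. This sum has mean at most $C2^k\Gamma_k^{-s}$ and variance at most $4^k2^{-d_k}$. For large $M$, Chebyshev's inequality bounds the probability in the statement by $\Gamma_k^42^{-d_k}$. It remains to show that $\sum_k\Gamma_k^82^{-d_k}<\infty$.

For large $k$ we have $j\ge1$ and $\Gamma_{j-1}<\Gamma_k/2$, so \eqref{eq:incr} gives $d_k+1\ge c\Gamma_k^{1-\theta}$. Hence $\Gamma_k^82^{-d_k}\le C\Gamma_k^{-1}2^{-d_k/2}$. The indices $k$ with $\Gamma_k\in[2^i,2^{i+1})$ form an interval. If it starts at $k_i$, then $d_k\ge k-k_i$ throughout it. This interval therefore contributes at most $C2^{-i}$, which is summable in $i$.
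\end{proof}

Fix $\theta'\in(\theta,1)$.

\begin{lemma}\label{lem:hit}
Let $s\in\{1,2\}$ and $M>0$. For every $y\in\sG$ and every set $F$ with $|F|\le Mn/G_n^s$,
\[
\E^y|F\cap R_n|^2\le C_M\,nG_n^{\theta'-s-1}\,\E^y|F\cap R_n| .
\]
\end{lemma}

\begin{proof}
The strong Markov property gives $G_n\PP^y(x\in R_n)\le\sum_{j=1}^{2n}\PP^y(S_j=x)$. Sum over $x\in F$ and split the sum over $j$ at $n/G_n^s$. By (H),
\[
\Lambda:=\sup_y\E^y|F\cap R_n|\le\frac1{G_n}\sum_{j=1}^{2n}\min(1,|F|p_j^*)\le C_M\,nG_n^{\theta-s-1}(1+\log G_n).
\]
Ordering pairs of sites by their first visits gives $\E^y|F\cap R_n|^2\le(1+2\Lambda)\E^y|F\cap R_n|$. Since $G_n$ is slowly varying, $1+2\Lambda\le C_MnG_n^{\theta'-s-1}$.
\end{proof}

The following estimate is the core of the proof.

\begin{proposition}\label{prop:var}
We have $\sum_k\Gamma_k^44^{-k}\Var X_{2^k}<\infty$ and $\sum_k\Gamma_k^24^{-k}\Var|R_{2^k}|<\infty$.
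\end{proposition}

\begin{proof}
Let $n=2^k$, $A=R(0,n]$, $B=R(n,2n]$, and
\[
D_k=|\partial A|+|\partial B|-|\partial(A\cup B)|\ge0,\qquad \epsilon_k=\Gamma_k^22^{-k}\|D_k\|_{L^2}.
\]
We first show that $\sum_k\epsilon_k^2<\infty$. If $x\in\partial A$ and $xW\cap B=\emptyset$, then $x\in\partial(A\cup B)\setminus B$. The same holds with $A$ and $B$ exchanged. Therefore
\[
D_k\le\sum_{g\in V}\sum_{w\in W}\big(|(\partial_gA)w\cap B|+|(\partial_gB)w\cap A|\big).
\]
By time reversal it suffices to treat $J=|(\partial_gA)w\cap B|$.

Put $\beta_k=2^{-k}\E|\partial_gR_{2^k}|$. This sequence is nonincreasing by \eqref{eq:sub}, and $\beta_k\le C\Gamma_k^{-2}$. A point $x\in\partial_gA$ with $xg\in B$ belongs to neither $\partial_g(A\cup B)$ nor, when $x\notin B$, to $B$. In all cases
\[
\partial_g(A\cup B)\subset\{x\in\partial_gA:\ xg\notin B\}\cup\partial_gB .
\]
Taking cardinalities and expectations,
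\[
\E|(\partial_gA)g\cap B|\le2n(\beta_k-\beta_{k+1}).
\]
Choose $r\ge0$ with $p_r(w^{-1}g)>0$. After visiting $xw$, the walk is at $xg$ exactly $r$ steps later with probability $p_r(w^{-1}g)$. Conditioning on $\cF_n$, we obtain
\[
p_r(w^{-1}g)\,\E J\le\E|(\partial_gA)g\cap R(n,2n+r]|\le2n(\beta_k-\beta_{k+1})+r .
\]

Take $M$ from Lemma~\ref{lem:tail}. On the event $X_n\le Mn/G_n^2$, apply Lemma~\ref{lem:hit} to $F=(\partial_gA)w$, conditionally on $\cF_n$. Off this event use $J\le n$. This gives
\[
\Gamma_k^44^{-k}\,\E J^2\le C\Gamma_k^{1+\theta'}\big(\beta_k-\beta_{k+1}+2^{-k}\big)+\Gamma_k^4\,\PP(X_n>Mn/G_n^2).
\]
The last term is summable by Lemma~\ref{lem:tail}, and so is $\Gamma_k^{1+\theta'}2^{-k}$. Since $\Gamma_k\le C\beta_k^{-1/2}$ and $\theta'<1$,
\[
\sum_k\Gamma_k^{1+\theta'}(\beta_k-\beta_{k+1})\le C\int_0^1t^{-(1+\theta')/2}\,dt<\infty .
\]
Thus $(\epsilon_k)\in\ell^2$.

Now let $v_k=\Gamma_k^22^{-k}(\Var X_{2^k})^{1/2}$. The variables $|\partial A|$ and $|\partial B|$ are independent, so
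\[
v_{k+1}\le(\Gamma_{k+1}/\Gamma_k)^2\big(2^{-1/2}v_k+\epsilon_k/2\big).
\]
For large $k$ this is at most $\frac45v_k+\epsilon_k$. Hence $(v_k)\in\ell^2$.

For the volume, take $D_k=|A\cap B|$ and $\beta_k=2^{-k}r_{2^k}\le C/\Gamma_k$. Then $\E D_k=2n(\beta_k-\beta_{k+1})$, and Lemma~\ref{lem:hit} with $s=1$ and $F=A$ gives
\[
\Gamma_k^24^{-k}\,\E D_k^2\le C\beta_k^{-\theta'}(\beta_k-\beta_{k+1})+\Gamma_k^2\,\PP(|R_n|>Mn/G_n).
\]
This is summable, and the same recursion applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slln}]
The boundary is not monotone in time, so we interpolate using \eqref{eq:sub}. Put
\[
M_k=\Gamma_k^22^{-k}\sum_{j=0}^k\ \max_{0\le i<2^{k-j}}\big|X(i2^j,(i+1)2^j]-b_{2^j}\big| .
\]
Bound each maximum by the square root of the sum of squares. With $v_j$ as above, \eqref{eq:potter} gives
\[
\|M_k\|_{L^2}\le\sum_{j\le k}2^{-(k-j)/2}(\Gamma_k/\Gamma_j)^2v_j\le C\sum_{j\le k}2^{-(k-j)/4}v_j .
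\]
The right side is square summable in $k$, so $M_k\to0$ almost surely. By Proposition~\ref{prop:mean}, \eqref{eq:potter} and dominated convergence in the variable $k-j$, we also have
\[
\eta_k:=\sum_{j\le k}2^{j-k}\big|\Gamma_k^22^{-j}b_{2^j}-c_V\big|\longrightarrow0 .
\]

Let $2^{k-1}<n\le2^k$ and $\delta_k=2^k(M_k+\eta_k)$. Each of $(0,n]$ and $(n,2^k]$ is a disjoint union of dyadic intervals of distinct lengths. By \eqref{eq:sub},
\[
\Gamma_k^2X_n\le c_Vn+\delta_k,\qquad \Gamma_k^2X(n,2^k]\le c_V(2^k-n)+\delta_k .
\]
Also $\Gamma_k^2X_{2^k}\ge c_V2^k-\delta_k$, and $X_n\ge X_{2^k}-X(n,2^k]$. Hence $|\Gamma_k^2X_n-c_Vn|\le2\delta_k=o(n)$. Since $\Gamma_k\sim G_n$, we get $G_n^2X_n/n\to c_V$ almost surely.

The same argument, with $\Gamma_k$ in place of $\Gamma_k^2$, gives $G_n|R_n|/n\to1$ almost surely. The remaining assertions are contained in Proposition~\ref{prop:mean} and Lemma~\ref{lem:avoid}.
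\end{proof}

\section{Fluctuations for planar walks and Cauchy walks}\label{sec:fluct}

Now let $\sG=\Z^d$, written additively, and suppose that the support of $\mu$ generates $\Z^d$ as a group. Let $\phi(t)=\E e^{\ri t\cdot\xi_1}$. As in \cite{DGK}, we assume one of the following.
\begin{itemize}
\item[(A1)] $d=2$, and $\xi_1$ is centred with finite covariance matrix $\Sigma$.
\item[(A2)] $d=1$, and $\phi(t)=1-\sigma|t|+o(|t|)$ as $t\to0$, for some $\sigma>0$.
\end{itemize}

We recall some standard consequences (see \cite{Sp,LR}). The walk is recurrent, hence admissible. We have $G_n\sim\log n/(2\pi\sqrt{\det\Sigma})$ under (A1), and $G_n\sim\log n/(\pi\sigma)$ under (A2). The set $\mathcal Z=\{t:|\phi(t)|=1\}$ is a finite subgroup of the torus, and
\begin{equation}\label{eq:phi}
|1-\phi(t)|\le C|t|^d,\qquad |\phi(t)|\le\exp\big(-c\operatorname{dist}(t,\mathcal Z)^d\big).
\end{equation}
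In particular $p_n^*\le C/n$, so (H) holds.

\begin{theorem}\label{thm:fluct}
Assume \textup{(A1)} or \textup{(A2)}, let $V\subset\Z^d\setminus\{0\}$ be finite and nonempty, and put
\[
\Delta_n=\Big(\frac{|\partial R_n|}{\E|\partial R_n|}-1\Big)-2\Big(\frac{|R_n|}{\E|R_n|}-1\Big).
\]
For all large $N$,
\begin{equation}\label{eq:main}
\Big\|\max_{N/2\le n\le N}|\Delta_n|\Big\|_{L^2}\le C\Big(\frac{\log\log N}{\log N}\Big)^2 .
\end{equation}
Consequently, for every $\epsilon>0$, almost surely $\Delta_n=o\big((\log n)^{-3/2+\epsilon}\big)$.
\end{theorem}

Let $\gamma$ denote the renormalized self-intersection local time of standard planar Brownian motion over $\{0\le s<t\le1\}$.

\begin{corollary}\label{cor:clt}
Under \textup{(A1)}, $\Var|\partial R_n|\sim c\,n^2/\log^6n$ for some $c>0$, and
\[
\frac{\log^3n}{n}\big(|\partial R_n|-\E|\partial R_n|\big)\xrightarrow[n\to\infty]{d}-16\pi^3c_V\det(\Sigma)\,\gamma .
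\]
If the walk is also symmetric, there is $c'\in(0,\infty)$ such that almost surely
\[
\limsup_{n\to\infty}\frac{\log n}{\log\log\log n}\Big(\frac{|\partial R_n|}{\E|\partial R_n|}-1\Big)=2,\qquad
\liminf_{n\to\infty}\frac{\log n}{\log\log n}\Big(\frac{|\partial R_n|}{\E|\partial R_n|}-1\Big)=-c' .
\]
\end{corollary}

\begin{proof}
Let $\rho_n=(|R_n|/r_n-1)\log n$, and recall that $r_n\sim2\pi\sqrt{\det\Sigma}\,n/\log n$. The following facts are known.
\begin{itemize}
\item $\Var\rho_n$ has a finite positive limit \cite{JP72}.
\item $\rho_n\to-2\pi\gamma$ in law \cite[Theorem~6.1]{LG}.
\item For symmetric walks, almost surely $\limsup\rho_n/\log\log\log n=1$, and $\liminf\rho_n/\log\log n$ is a finite negative constant \cite[Section~1]{BCR}.
\end{itemize}
By Theorem~\ref{thm:fluct}, $(X_n/b_n-1)\log n-2\rho_n\to0$ in $L^2$ and almost surely. Finally, $b_n\sim4\pi^2c_V\det(\Sigma)\,n/\log^2n$.
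\end{proof}

\subsection{Auxiliary results}

Fix a large $N$ and set
\[
h=\lceil\log N\rceil,\qquad K=h^{60},\qquad L=h^{40},\qquad m'=\lceil N/K^5\rceil,\qquad m=K^4m' .
\]
Then $N\le Km\le2N$ and $G_{m'}\asymp G_{2N}\asymp h$. We cut the path into $K$ blocks $A_i=R((i-1)m,im]$. Write $\langle f,g\rangle=\sum_xf(x)g(x)$, and let $|f|_p$ be the norm in $\ell^p(\Z^d)$.

For a finite set $A$, define
\[
\Theta(A)=\{x:(x+W)\cap A\ne\emptyset\},\qquad \Pi(A)=\{x\in\Theta(A):x+W\not\subset A\}.
\]
Thus $A\subset\Theta(A)$ and $\partial A\subset\Pi(A)$. Both operations $U\in\{\Theta,\Pi\}$ satisfy $U(A\cup B)\subset U(A)\cup U(B)$ and $|U(A)|\le|W||A|$. The set $\Pi(A)$ is covered by the sets $\partial_{w'-w}A-w$, with $w\ne w'$ in $W$. Proposition~\ref{prop:mean} therefore gives, for $l\in\{m',m\}$,
\begin{equation}\label{eq:u}
\E|U(R_l)|\le Cu(U)\,l,\qquad\text{where } u(\Theta)=h^{-1},\quad u(\Pi)=h^{-2}.
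\end{equation}
For $U,U',U''\in\{\Theta,\Pi\}$, with all indices in $\{1,\dots,K\}$, put
\[
I(U,U')=\sum_{i<j}|U(A_i)\cap U'(A_j)|,\qquad I(U,U',U'')=\sum_{i<j<l}|U(A_i)\cap U'(A_j)\cap U''(A_l)| .
\]

\begin{lemma}\label{lem:inter}
We have
\[
\|I(U,U')\|_{L^2}\le CNu(U)u(U')\log h,\qquad \|I(U,U',U'')\|_{L^2}\le CNu(U)u(U')u(U'')\log^2h .
\]
\end{lemma}

\begin{proof}
We use a version of Kac's moment argument. Let $0=f_0\le f_1\le\dots\le f_K\le K^2$ be random functions on $\Z^d$ with supports of bounded size, such that $f_j$ is $\cF_{jm}$-measurable. We claim that, with $u=u(U)$,
\begin{equation}\label{eq:kac}
\Big\|\sum_{i\le K}\langle f_{i-1},\one_{U(A_i)}\rangle\Big\|_{L^2}\le Cu\log h\,\big\||f_K|_1\big\|_{L^2}+CN/K^2 .
\end{equation}
For $s\le K^5$, let $U_s=U(R((s-1)m',sm'])$ and $Y_s=\langle f_{i-1},\one_{U_s}\rangle$, where $i=\lceil s/K^4\rceil$. The sum in \eqref{eq:kac} is at most $Y=\sum_sY_s$, and $Y_s\le CK^2m'$.

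Suppose that $0\le f\le K^2$ is $\cF_{tm'}$-measurable. The set $U_{t+1+l}-S_{tm'}$ is a copy of $U(R_{m'})$ translated by an independent copy of $S_{lm'}$. Bounding the term $l=0$ trivially and using \eqref{eq:u},
\[
\E\Big[\sum_{s>t}\langle f,\one_{U_s}\rangle\Bigm|\cF_{tm'}\Big]\le CK^2m'+\sum_{l=1}^{K^5}p^*_{lm'}\,|f|_1\,Cum'\le CK^2m'+Cu\log h\,|f|_1 .
\]
Apply this to each increment $f_j-f_{j-1}$, with $\max(t,jK^4)$ in place of $t$. Summing over $j$ gives
\[
\E\Big[\sum_{s>t}Y_s\Bigm|\cF_{tm'}\Big]\le CK^3m'+Cu\log h\;\E\big[|f_K|_1\bigm|\cF_{tm'}\big].
\]
Since $Y^2=\sum_tY_t(Y_t+2\sum_{s>t}Y_s)$ and $Y_t$ is $\cF_{tm'}$-measurable,
\[
\E Y^2\le C\,\E\big[Y\,(K^3m'+u\log h\,|f_K|_1)\big].
\]
The Cauchy--Schwarz inequality and $K^3m'\le2N/K^2$ prove \eqref{eq:kac}.

The variables $|U(A_i)|$ are independent and at most $Cm$, so $\|\sum_i|U(A_i)|\|_{L^2}\le Cu(U)N$. The first bound of the lemma follows from \eqref{eq:kac} with $f_j=\sum_{i\le j}\one_{U(A_i)}$. The second follows with $f_l=\sum_{i<j\le l}\one_{U(A_i)\cap U'(A_j)}$, for which $|f_K|_1=I(U,U')$.
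\end{proof}

Define
\[
\mathcal E=I(\Pi,\Pi)+I(\Pi,\Theta,\Theta)+I(\Theta,\Pi,\Theta)+I(\Theta,\Theta,\Pi)+h^{-1}I(\Theta,\Theta,\Theta).
\]
By Lemma~\ref{lem:inter}, $\|\mathcal E\|_{L^2}\le CNh^{-4}\log^2h$. The factor $2$ in Theorem~\ref{thm:fluct} arises in the next lemma, where the boundary involves ordered pairs of blocks and the volume involves unordered pairs.

\begin{lemma}\label{lem:expand}
For every $t\le K$, with all indices in $\{1,\dots,t\}$,
\begin{align}
\Big|X_{tm}-\sum_i|\partial A_i|+\sum_{i\ne j}|(\partial A_i)\cap A_j|\Big|&\le C\mathcal E,\label{eq:expX}\\
\Big||R_{tm}|-\sum_i|A_i|+\sum_{i<j}|A_i\cap A_j|\Big|&\le h\mathcal E .\label{eq:expR}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:expR} is Bonferroni's. For \eqref{eq:expX}, fix a site $x$ and let $\varphi$ be its contribution to the expression inside the absolute value. Let $\tau$ be the number of $i\le t$ with $x\in\Theta(A_i)$, and $\kappa$ the number with $x\in\Pi(A_i)$. There are four cases.
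\begin{itemize}
\item If $\kappa=0$ or $\tau\le1$, then $\varphi=0$.
\item If $\tau=2$ and $\kappa=1$, one block contains $x+W$. Then $x\notin\partial R_{tm}$ and the two sums cancel, so $\varphi=0$.
\item If $\tau=\kappa=2$, then $|\varphi|\le5$ and $x$ is counted in $I(\Pi,\Pi)$.
\item If $\tau\ge3$ and $\kappa\ge1$, then $|\varphi|\le1+\kappa\tau\le6\kappa\binom{\tau-1}2$. The site $x$ is counted at least $\kappa\binom{\tau-1}2$ times in the three triple terms of $\mathcal E$ that contain $\Pi$.
\end{itemize}
Summing over $x$ proves the claim.
\end{proof}

Put $\lambda=b_m/r_m$, so that $\lambda\le1$ and $\lambda\asymp h^{-1}$. Let
\[
\nu_i=\one_{\partial A_i}-\lambda\one_{A_i},\qquad \bar\nu(x)=\E\nu_1(x).
\]
The function $\bar\nu$ has total mass zero, and we show that it becomes small after smoothing by the walk.

\begin{lemma}\label{lem:fourier}
For all $M\ge1$, we have $|p_M*\bar\nu|_2^2\le C(M^{-1}+m^3M^{-2})$.
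\end{lemma}

\begin{proof}
The Fourier transform of $\bar\nu$ is
\[
\Phi(t)=\sum_{k=1}^m\E\big[\zeta_ke^{\ri t\cdot S_k}\big],\qquad \zeta_k=\one\{S_k\notin R_{k-1}\}\big(\one\{S_k\in\partial R_m\}-\lambda\big)\in[-1,1].
\]
We have $\Phi(0)=0$. By \eqref{eq:first}, the sequence $(\E\zeta_k)_{k\le m}$ is a bounded linear combination of products of at most two monotone $[0,1]$-valued sequences. Its total variation is thus at most $C$.

If $t_0\in\mathcal Z\setminus\{0\}$, then $e^{\ri t_0\cdot\xi_1}$ is almost surely equal to a constant $\omega$. We have $\omega\ne1$, because the support of $\mu$ generates $\Z^d$. Summation by parts gives $|\Phi(t_0)|=|\sum_k\omega^k\E\zeta_k|\le C$.

Next, $\E|e^{\ri t\cdot S_k}-1|^2\le2k|1-\phi(t)|\le Cm|t|^d$. Hence $|\Phi(t_0+t)|^2\le C(1+m^3|t|^d)$ for every $t_0\in\mathcal Z$. By Plancherel's identity and \eqref{eq:phi},
\[
|p_M*\bar\nu|_2^2\le C\int_{\mathbb R^d}e^{-cM|t|^d}(1+m^3|t|^d)\,dt\le C(M^{-1}+m^3M^{-2}).\qedhere
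\]
\end{proof}

\begin{lemma}\label{lem:cancel}
For $t\le K$, let $Z_t=\sum_{i,j\le t,\ i\ne j}\langle\nu_i,\one_{A_j}\rangle$. Then $(\Var Z_t)^{1/2}\le CNh^{-9}$.
\end{lemma}

\begin{proof}
By time reversal it suffices to treat the terms with $j<i$. Let $\ell(x)$ be the number of visits to $x$ during $[1,Km]$. Splitting the visits at time $k$ and using the Markov property, we get $\|\ell(S_k)\|_{L^2}\le CG_{Km}\le Ch$ for $k\le Km$. Therefore
\[
\E|\ell|_2^2=\sum_{k\le Km}\E\ell(S_k)\le CNh .
\]
Put
\[
P_i=\sum_{i-L<j<i}\langle\nu_i,\one_{A_j}\rangle,\qquad Q_i=\sum_{j\le i-L}\langle\nu_i,\one_{A_j}\rangle,
\]
where $j\ge1$ in both sums. Both $|P_i|$ and $|Q_i|$ are at most $\sum_{(i-1)m<k\le im}\ell(S_k)$. So their $L^2$ norms are at most $Cmh$.

The variable $P_i$ depends only on the steps in blocks $i-L+1,\dots,i$. For $i>L$, let $\bar Q_i=\E[Q_i\mid\cF_{(i-L)m}]$, and put $\bar Q_i=0$ otherwise. When $|i-i'|\ge L$, the variables $P_i$ and $P_{i'}$ are independent, and $Q_i-\bar Q_i$ and $Q_{i'}-\bar Q_{i'}$ are orthogonal. Consequently
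\[
\Big\|\sum_{i\le t}(P_i-\E P_i)\Big\|_{L^2}+\Big\|\sum_{i\le t}(Q_i-\bar Q_i)\Big\|_{L^2}\le Cmh\sqrt{KL}\le CNh^{-9}.
\]

It remains to bound $\bar Q_i$. With $f=\sum_{j\le i-L}\one_{A_j}\le\ell$,
\[
\bar Q_i=\sum_xf(S_{(i-L)m}+x)\,(p_{(L-1)m}*\bar\nu)(x).
\]
Since $m^2\ge L$, Lemma~\ref{lem:fourier} gives $|p_{(L-1)m}*\bar\nu|_2\le C\sqrt m/L$. By the Cauchy--Schwarz inequality, $\|\bar Q_i\|_{L^2}\le C\sqrt{Nhm}/L$. The sum over $i\le K$ is at most $CN\sqrt{Kh}/L\le CNh^{-9}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluct}]
Subtract $2\lambda$ times the expansion \eqref{eq:expR} from the expansion \eqref{eq:expX}. Since $\lambda h\le C$,
\[
\Big|X_{tm}-2\lambda|R_{tm}|-\sum_{i\le t}\big(|\partial A_i|-2\lambda|A_i|\big)+Z_t\Big|\le C\mathcal E\qquad(t\le K).
\]
The sum over $i$ has independent terms, so its standard deviation is at most $Cm\sqrt K\le CNh^{-30}$.

Restrict $t$ to the $h^5+1$ multiples of $h^{55}$ in $[0,K]$. Taking the maximum over this grid multiplies the $L^2$ bounds for the centred sum and for $Z_t-\E Z_t$ by at most $Ch^{5/2}$. Between consecutive grid times, $X_n$ and $|R_n|$ change by at most $CNh^{-5}$. Lemma~\ref{lem:cancel} and the bound on $\mathcal E$ thus give
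\begin{equation}\label{eq:lambda}
\Big\|\max_{n\le N}\big|X_n-b_n-2\lambda(|R_n|-r_n)\big|\Big\|_{L^2}\le CNh^{-4}\log^2h .
\end{equation}

We now replace $\lambda$ by $b_n/r_n$. For $t\le K$,
\[
\Big|X_{tm}-\sum_{i\le t}|\partial A_i|\Big|\le I(\Pi,\Theta)+I(\Theta,\Pi)+C\mathcal E,\qquad
\Big||R_{tm}|-\sum_{i\le t}|A_i|\Big|\le I(\Theta,\Theta).
\]
Lemma~\ref{lem:inter} and the same interpolation show that, uniformly for $n\le N$,
\[
b_n=\frac nm\,b_m+O(Nh^{-3}\log h),\qquad r_n=\frac nm\,r_m+O(Nh^{-2}\log h),
\]
and that
\[
\Big\|\max_{n\le N}\big||R_n|-r_n\big|\Big\|_{L^2}\le CNh^{-2}\log h .
\]
For $N/2\le n\le N$ we have $b_n\asymp Nh^{-2}$ and $r_n\asymp Nh^{-1}$. Hence $|b_n/r_n-\lambda|\le Ch^{-2}\log h$. On this range of $n$, \eqref{eq:lambda} therefore remains true with $b_n/r_n$ in place of $\lambda$. Dividing by $b_n$ gives \eqref{eq:main}.

Finally, take $N=2^k$ in \eqref{eq:main}. Since $\sum_kk^{3-2\epsilon}\,k^{-4}\log^4k<\infty$, we have $k^{3/2-\epsilon}\max_{2^{k-1}\le n\le2^k}|\Delta_n|\to0$ almost surely.
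\end{proof}

\appendix

\section{The potential kernel and the proof of Lemma~\ref{lem:avoid}}\label{app:kernel}

On $\Z^d$ the ratio limits in Lemma~\ref{lem:avoid} are due to Kesten and Spitzer \cite{KS}. The existence of the potential kernel on countable groups is due to Kesten \cite{Ke}, and its zeros on $\Z$ are described in \cite[P30.2]{Sp}. We give a direct proof of what is needed under (H).

\subsection*{Existence of the kernel}
Let $Pf(x)=\sum_s\mu(s)f(xs)$ and $T_y=\inf\{k\ge0:S_k=y\}$. For $z\in[\frac12,1)$, put
\[
U(z)=\sum_nz^np_n(e),\qquad a_z(x)=\sum_nz^n\big(p_n(e)-p_n(x^{-1})\big)=U(z)\big(1-\E^xz^{T_e}\big).
\]
Then $a_z\ge0$, $a_z(e)=0$, and
\[
zPa_z=a_z+\delta_e-(1-z)U(z).
\]
By admissibility, this identity shows that $a_z(x)$ is bounded in $z$ for each $x$.

The Markov property gives $\E^{yx}z^{T_e}\ge\E^xz^{T_e}\,\E^yz^{T_e}$. Hence
\[
a_z(yx)\le a_z(y)+a_z(x),\qquad |a_z(gx)-a_z(x)|\le\max\big(a_z(g),a_z(g^{-1})\big).
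\]
Let $a$ be a pointwise limit of $a_z$ along a sequence $z\to1$, and put $F_g(x)=a(gx)-a(x)$. The function $F_g$ is bounded. Fatou's lemma and dominated convergence give, respectively,
\begin{equation}\label{eq:harm}
Pa\le a+\delta_e,\qquad PF_g=F_g+\delta_{g^{-1}}-\delta_e .
\end{equation}
In particular $\E a(S_n)\le G_n$.

Let $a'$ be another limit point and $\psi=a-a'$. The function $x\mapsto\psi(gx)-\psi(x)$ is bounded and harmonic, hence constant by recurrence. So $\psi$ is a homomorphism to $\mathbb R$, and $\E|\psi(S_n)|\le2G_n=o(\sqrt n)$. A real random walk whose steps are integrable and not almost surely zero has first absolute moment at least $c\sqrt n$. Therefore $\psi=0$, and $a_z\to a$. This limit is the potential kernel. For the reversed walk, $\hat a(x)=a(x^{-1})$.

\subsection*{Avoidance probabilities}
Let $b\in B$ and $T=T_B^+$. The strong Markov property at $T$ gives
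\[
a_z(b^{-1})+\delta_e(b)=U(z)\big(1-\E z^{T_b^+}\big)=U(z)\big(1-\E z^T\big)+\E\big[z^Ta_z(b^{-1}S_T)\big].
\]
Hence $U(z)(1-\E z^T)$ converges as $z\to1$ to
\begin{equation}\label{eq:q}
q(B)=a(b^{-1})+\delta_e(b)-\E a(b^{-1}S_T).
\end{equation}
Now $\sum_nz^n\PP(T>n)=(1-\E z^T)/(1-z)$, and $U(1-1/n)\sim G_n$ by slow variation. Karamata's Tauberian theorem for monotone sequences \cite[\S1.7]{BGT} yields $G_n\PP(T>n)\to q(B)$. In particular $q(\{e\})=1$, and $q(\{g\})=a(g^{-1})$ for $g\ne e$.

Apply optional stopping to $F_{g^{-1}}$ at the first return to $\{e,g\}$. By \eqref{eq:harm},
\begin{equation}\label{eq:pi}
\PP(T_g<T_e^+)\,\big(a(g)+a(g^{-1})\big)=1 .
\end{equation}
Using \eqref{eq:q} with $b=e$ and \eqref{eq:pi}, both for the reversed walk, we obtain the stated value of $\hat q(\{e,g\})$.

\subsection*{Positivity}
Suppose that $a(g)=0$ for some $g\ne e$, and let $Z=\{x:a(x)=0\}$. By subadditivity $Z$ is a semigroup, and by \eqref{eq:pi} it does not contain $g^{-1}$. So $g$ has infinite order, and $g^k\in Z$ exactly when $k\ge0$.

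By the inequality in \eqref{eq:harm}, the walk can leave $Z$ only from $e$. Thus $|Zs\setminus Z|\le1$ whenever $\mu(s)>0$. By admissibility, $Zx\triangle Z$ is finite for every $x$. The same argument for the reversed walk, whose zero set is $Z^{-1}$, shows that $F=Z\setminus gZ$ is finite.

If $y\in Z$ and $yS_n\notin Z$, then $yS_k=e$ for some $0\le k<n$. Hence $\E|ZS_n\setminus Z|\le r_n$. The map
\[
\chi(x)=|Zx\setminus Z|-|Z\setminus Zx|
\]
is a homomorphism to $\Z$, and $\chi(\xi_1)\le1$. Recurrence and the law of large numbers force $\E\chi(\xi_1)=0$. Therefore $\E|ZS_n\triangle Z|\le2r_n$.

For any $x$, the set $\{k:g^kx\in Z\}$ is stable under $k\mapsto k+1$. It differs from $\{k\ge0\}$ in at most $|Zx\triangle Z|$ places. It is thus a half-line $[j,\infty)$ with $|j|\le|Zx\triangle Z|$, and $g^jx\in F$. So at most $(8r_n+1)|F|$ elements $x$ satisfy $|Zx\triangle Z|\le4r_n$. By Markov's inequality,
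\[
\tfrac12\le(8r_n+1)\,|F|\,p_n^* .
\]
But $q(\{e\})=1$ implies $r_n\sim n/G_n$. By (H), the right side is $O(G_n^{\theta-1})$ and tends to $0$. This contradiction completes the proof of Lemma~\ref{lem:avoid}. \qed

\section{A bound on transition probabilities}

The following lemma is a standard consequence of Nash's inequality. We include the argument because $\mu$ may be periodic and non-symmetric.

\begin{lemma}\label{lem:nash}
If $\sG$ contains a subgroup isomorphic to $\Z^2$, then every admissible walk on $\sG$ satisfies $p_n^*\le C/n$.
\end{lemma}

\begin{proof}
Let $h_1,h_2$ be a basis of the subgroup. Choose $k_0,k_1,k_2\ge1$ with $p_{k_0}(e)>0$ and $p_{k_i}(h_i)>0$ for $i=1,2$, and put $k=k_0k_1k_2$. The measure $p_k$ charges $e$ and the elements $s_i=h_i^{k/k_i}$, which again generate a copy of $\Z^2$.

Let $\mathcal D(f)=\sum_{i=1}^2|f(\cdot\,s_i)-f|_2^2$. Nash's inequality on $\Z^2$ states that $|f|_2^2\le C\mathcal D(f)^{1/2}|f|_1$. Summing over left cosets and using the Cauchy--Schwarz inequality, we see that it also holds on $\sG$. Moreover,
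\[
|f|_2^2-|f*p_k|_2^2=\frac12\sum_{s,t}p_k(s)p_k(t)\,|f(\cdot\,s^{-1})-f(\cdot\,t^{-1})|_2^2\ge c\,\mathcal D(f).
\]
Hence $u_n=|p_{kn}|_2^2$ satisfies $u_n-u_{n+1}\ge cu_n^2$, which gives $u_n\le C/n$. Finally $p^*_{2kn}\le u_n$, and $p_n^*$ is nonincreasing.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~Asselah and B.~Schapira, \emph{Boundary of the range of transient random walk}, Probab. Theory Related Fields 168 (2017).

\bibitem{BI} M.~Baccara and J.~Ishak, \emph{Fluctuations of the planar random walk sausage}, arXiv:2610.23432 (2026).

\bibitem{BCR} R.~F.~Bass, X.~Chen and J.~Rosen, \emph{Moderate deviations for the range of planar random walks}, Mem. Amer. Math. Soc. 198 (2009).

\bibitem{BR} R.~F.~Bass and J.~Rosen, \emph{An almost sure invariance principle for the range of planar random walks}, Ann. Probab. 33 (2005), 1856--1885.

\bibitem{BKYY} I.~Benjamini, G.~Kozma, A.~Yadin and A.~Yehudayoff, \emph{Entropy of random walk range}, Ann. Inst. Henri Poincar\'e Probab. Stat. 46 (2010).

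\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{DGK} G.~Deligiannidis, S.~Gou\"ezel and Z.~Kosloff, \emph{The boundary of the range of a random walk and the F{\o}lner property}, Electron. J. Probab. 26 (2021); arXiv:1810.10454.

\bibitem{DK} G.~Deligiannidis and Z.~Kosloff, \emph{Relative complexity of random walks in random scenery in the absence of a weak invariance principle for the local times}, Ann. Probab. 45 (2017).

\bibitem{DE} A.~Dvoretzky and P.~Erd\H{o}s, \emph{Some problems on random walk in space}, Proc. Second Berkeley Symp. (1951), 353--367.

\bibitem{EZ} A.~Erschler and T.~Zheng, \emph{Law of large numbers for the drift of two-dimensional wreath product}, arXiv:2011.07628.

\bibitem{Fl} L.~Flatto, \emph{The multiple range of two-dimensional recurrent walk}, Ann. Probab. 4 (1976), 229--248.

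\bibitem{Ha} Y.~Hamana, \emph{The fluctuation result for the multiple point range of two-dimensional recurrent random walks}, Ann. Probab. 25 (1997), 598--639.

\bibitem{JP70} N.~C.~Jain and W.~E.~Pruitt, \emph{The range of recurrent random walk in the plane}, Z. Wahrsch. Verw. Gebiete 16 (1970), 279--292.

\bibitem{JP72} N.~C.~Jain and W.~E.~Pruitt, \emph{The range of random walk}, Proc. Sixth Berkeley Symp., Vol.~III (1972), 31--50.

\bibitem{Ke} H.~Kesten, \emph{The Martin boundary of recurrent random walks on countable groups}, Proc. Fifth Berkeley Symp., Vol.~II (1967).

\bibitem{KS} H.~Kesten and F.~Spitzer, \emph{Ratio theorems for random walks I}, J. Analyse Math. 11 (1963), 285--322.

\bibitem{LG} J.-F.~Le~Gall, \emph{Propri\'et\'es d'intersection des marches al\'eatoires I}, Comm. Math. Phys. 104 (1986), 471--507.

\bibitem{LR} J.-F.~Le~Gall and J.~Rosen, \emph{The range of stable random walks}, Ann. Probab. 19 (1991), 650--705.

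\bibitem{Ma} A.~M.~Mariz, F.~van Wijland, H.~J.~Hilhorst, S.~R.~Gomes J\'unior and C.~Tsallis, \emph{Statistics of the one-dimensional Riemann walk}, arXiv:cond-mat/0003153.

\bibitem{Ok} I.~Okada, \emph{The inner boundary of random walk range}, J. Math. Soc. Japan 68 (2016); arXiv:1407.2081.

\bibitem{Sp} F.~Spitzer, \emph{Principles of Random Walk}, 2nd ed., Springer, 1976.

\bibitem{WCH} F.~van Wijland, S.~Caser and H.~J.~Hilhorst, \emph{Statistical properties of the set of sites visited by the two-dimensional random walk}, J. Phys. A 30 (1997); see also arXiv:cond-mat/9609018.

\bibitem{Wo} W.~Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
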